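# An isoperimetric characterization of the sample complexity of optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the sample complexity of optimal transport (OT) for arbitrary marginals and any lower semicontinuous cost with a square-integrable envelope. A plan between two samples must use the pairs that were drawn, and it must carry across every cut the imbalance created by sampling. We show that these are essentially the only obstructions. Imposing them on the population problem gives a deterministic convex program, which determines the required sample size up to two logarithmic factors. The constants are universal, and both logarithms are necessary. The characterization also holds for entropic OT, at every accuracy down to the order of the regularization parameter. We deduce a nearly necessary and sufficient condition for the central limit theorem. We also find the exact exponential rate at which the minimax sample complexity of entropic OT grows with the dimension.

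**Keywords:** optimal transport, entropic regularization, sample complexity, random matching, isoperimetry.

## 1 Introduction

Optimal transport is usually computed from samples, and the basic statistical question is how many samples are enough. For the squared Euclidean cost in dimension $d\ge5$, the worst-case error of the plug-in estimator is of order $n^{-2/d}$ (Chizat et al., 2020; Manole and Niles-Weed, 2024). Entropic regularization restores the rate $n^{-1/2}$, at the price of a large constant (Genevay et al., 2019). Mena and Weed (2019) made this constant polynomial in the inverse regularization parameter, extended the bound to subgaussian measures, and left general costs open. Later work replaced the ambient dimension by intrinsic notions of dimension and weakened the assumptions on the cost (Stromme, 2023; Groppe and Hundrieser, 2024; Hundrieser et al., 2024; Rigollet and Stromme, 2025; González-Sanz et al., 2026).

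These results give guarantees over classes of problems. They do not say how many samples a *given* pair of measures and a *given* cost require. That is known for particular families, by arguments that use their geometry (Ajtai et al., 1984; Leighton and Shor, 1989; Weed and Bach, 2019; Ambrosio et al., 2019; Talagrand, 2021). Recently, Xu (2026) found an averaging identity for general costs and used it to obtain exact asymptotics in Euclidean space. To our knowledge, no deterministic characterization covering all problems was known.

### 1.1 Summary of contributions

We obtain the following results.

**(i)** For every cost and every pair of marginals, the bias of empirical OT lies between two values of one deterministic convex program (Section 2). No smoothness, dimension or connectivity is assumed. For entropic OT with parameter $\epsilon$, the resulting upper and lower bounds on the sample size needed for accuracy $\delta$ differ by logarithms and a factor $1+\epsilon/\delta$.

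**(ii)** The same program decides, up to one logarithm, whether the unregularized cost satisfies a Gaussian central limit theorem centered at its population value (Section 3).

**(iii)** For entropic OT on a ball in $\mathbb R^d$, the minimax sample complexity is $e^{dR+o(d)}$ with $R$ explicit, and the plug-in estimator attains this exponent (Section 4).

**(iv)** The logarithmic factors in (i) cannot be improved (Section 5).

Result (i) is similar in spirit to the Kahn–Kalai theorem (Park and Pham, 2024): the obvious necessary conditions are sufficient up to logarithms. The proofs are unrelated.

### 1.2 Background and preliminaries

Let $P$ and $Q$ be probability measures on Polish spaces $\mathcal X$ and $\mathcal Y$. The cost $c$ is lower semicontinuous and satisfies
$$0\le c(x,y)\le c_1(x)+c_2(y),\qquad \Delta:=\|c_1\|_{L^2(P)}+\|c_2\|_{L^2(Q)}<\infty,$$
with $c_1,c_2\ge0$. For the quadratic cost, four moments suffice. For $\epsilon\ge0$, set
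$$S_\epsilon(P,Q):=\inf_{\pi\in\Pi(P,Q)}F(\pi),\qquad F(\pi):=\int c\,d\pi+\epsilon H(\pi\,|\,P\otimes Q),$$
where $\Pi(P,Q)$ is the set of couplings and $H$ is relative entropy.

Let $P_n$ and $Q_n$ be the empirical measures of independent samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q$. Write
$$S=S_\epsilon(P,Q),\qquad S_n=S_\epsilon(P_n,Q_n),\qquad \mathrm{Bias}(n)=ES_n-S.$$
The bias is nonnegative by Theorem 2 below, and $\operatorname{Var}S_n\le2\Delta^2/n$ by Lemma B.2. Hence
$$\mathrm{Bias}(n)\le E|S_n-S|\le\mathrm{Bias}(n)+2\Delta/\sqrt n .$$
All of the difficulty therefore lies in the bias.

We write $Pf=\int f\,dP$ and $(f\oplus g)(x,y)=f(x)+g(y)$. There are an optimal plan $\pi^*$ and integrable potentials $f,g$ with $Pf=Qg=S/2$ and the following properties.

- If $\epsilon=0$, then $f\oplus g\le c$, with equality $\pi^*$-a.s. (Villani, 2009, Theorem 5.10).
- If $\epsilon>0$, then $\pi^*$ has density $p^*=e^{(f\oplus g-c)/\epsilon}$ with respect to $P\otimes Q$ (Csiszár, 1975; Nutz, 2022).

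The empirical potentials $\hat f,\hat g$ are normalized in the same way. For $t\ge0$, define the nonnegative function of $(x,y,t)$
$$\Phi(t)=\begin{cases}(c-f\oplus g)\,t,&\epsilon=0,\\ \epsilon\{t\log(t/p^*)-t+p^*\},&\epsilon>0.\end{cases}$$
For a coupling $\pi$ with density $p$, we have
$$F(\pi)-S=\iint\Phi(p)\,dP\,dQ.\tag{1}$$

The average of the entries of an $n\times n$ matrix is denoted by $\langle\cdot\rangle$. A function on $\mathcal X\times\mathcal Y$ is identified with its matrix of values at the pairs $(X_i,Y_j)$. The letter $C$ denotes a universal constant that may change from line to line.

## 2 Sample complexity for general costs and marginals

The following is a representative bound for general costs.

**Theorem 1** (Stromme, 2023). *Let $P,Q$ be measures on $\mathbb R^d$, let $c$ be bounded by $1$ and $L$-Lipschitz in each variable, and let $\epsilon>0$. If one of the two supports is covered by $\mathcal N$ balls of radius $\epsilon/L$, then $E|S_n-S|\le C(1+\epsilon)\sqrt{\mathcal N/n}$.*

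This bound depends only on the supports, so it can be far from the truth for a particular problem. To obtain a two-sided bound, we ask which couplings can be realized on a sample. For $A\subset\mathcal X$ and $B\subset\mathcal Y$, let
$$\operatorname{cut}_\pi(A,B)=\pi(A\times B^c)+\pi(A^c\times B),\qquad \omega_N(t)=\tfrac14\min\Big\{t(1-t),\sqrt{t(1-t)/N}\Big\}.$$

**Definition.** For $N\ge2$, let $\Pi_N$ be the set of $\pi\in\Pi(P,Q)$ such that

- **(A1)** $\pi\le N\,P\otimes Q$;
- **(A2)** $\operatorname{cut}_\pi(A,B)\ge\max\{\omega_N(P(A)),\omega_N(Q(B))\}$ for all Borel sets $A,B$.

Set $\Gamma(N):=\inf_{\pi\in\Pi_N}F(\pi)-S$.

The set $\Pi_N$ is convex, increases with $N$, and contains $P\otimes Q$. Condition (A1) is a capacity constraint of the kind studied by Korman and McCann (2015). Condition (A2) is an isoperimetric inequality with the same exponent as in the plane. For the uniform measure on $[0,1]^d$, (A1) forces displacements of order $N^{-1/d}$, while (A2), applied to half-spaces, forces displacements of order $N^{-1/2}$.

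**Theorem 2.** *For all $n,N\ge2$, $\epsilon\ge0$ and $0<\eta\le1/2$,*
$$\Gamma(n)\ \le\ \mathrm{Bias}(n)\ \le\ 2\Gamma(N)+2\epsilon\eta^2+C(\Delta+\epsilon)\exp\Big(-\frac{\eta^2n}{CN\log N}\Big).$$

In particular, if $\epsilon=0$, then for each $a>0$ there is a constant $C_a$, depending only on $a$, such that for $n\ge2C_a\log^2n$,
$$\Gamma(n)\le\mathrm{Bias}(n)\le2\,\Gamma\Big(\frac{n}{C_a\log^2n}\Big)+C\Delta n^{-a}.\tag{2}$$

Let $n^*(\delta)$ be the least $n\ge2$ such that $\mathrm{Bias}(m)\le\delta$ for all $m\ge n$. Let $N^*(\delta)$ be the least integer $N\ge2$ such that $\Gamma(N)\le\delta$. Taking $\eta^2=\min\{1/4,\delta/(2\epsilon)\}$ gives the following.

**Corollary 1.** *For every $\delta>0$, we have $N^*(\delta)\le n^*(\delta)$ and*
$$n^*(4\delta)\le C\Big(1+\frac\epsilon\delta\Big)N^*(\delta)\,\log N^*(\delta)\,\log\Big(2+\frac{\Delta+\epsilon}\delta\Big).$$

Unlike Theorem 1, Theorem 2 is two-sided for each problem and remains informative at $\epsilon=0$. Any coupling in $\Pi_N$ certifies an upper bound on the bias. Conversely, every upper bound on the bias has such a certificate. When $\delta\ll\epsilon$, the two sides of Corollary 1 differ by the additional factor $\epsilon/\delta$, and we do not close this gap. In that regime the theorem still shows that the bias decays like $n^{-1}\log n$ as soon as $\pi^*$ belongs to some $\Pi_N$.

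The lower bound follows by averaging the empirical plan. The upper bound is harder. Condition (A2) concerns one cut at a time, but a plan on the sample must satisfy all cuts at once, including those chosen after seeing the data. We first show that (A1) and (A2) yield a *linear* rule for rerouting sampling errors. We then use the contraction principle to transfer this rule from the population to the sample.

**Proposition 1.** *If $\hat\pi$ is a random coupling of $P_n$ and $Q_n$, then $\bar\pi=E\hat\pi$ belongs to $\Pi_n$.*

*Proof.* The marginals of $\bar\pi$ are $P$ and $Q$. Every atom of $Q_n$ has mass at least $1/n$, so $\hat\pi\le nP_n\otimes Q_n$. Taking expectations gives (A1).

Next, $\operatorname{cut}_{\hat\pi}(A,B)\ge|P_n(A)-Q_n(B)|$. By Jensen's inequality, the mean of the right side is at least $E|P_n(A)-Q(B)|$, and at least $|P(A)-Q(B)|$. It is therefore at least $\frac12E|P_n(A)-P(A)|$.

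A centered binomial or Poisson variable $Z$ with variance $v$ satisfies $EZ^4\le v+3v^2$. Hölder's inequality then gives
$$E|Z|\ge v/\sqrt{1+3v}\ge\tfrac12\min\{v,\sqrt v\}.\tag{3}$$
Thus $\operatorname{cut}_{\bar\pi}(A,B)\ge\omega_n(P(A))$. The bound with $Q(B)$ is symmetric. ∎

For a coupling with density $p$, define
$$Ku(y)=\int p(x,y)u(x)\,dP(x),\qquad K^*v(x)=\int p(x,y)v(y)\,dQ(y).$$
For a pair $h=(u,v)$, write $\nabla h(x,y)=u(x)-v(y)$. The next proposition is the linear rule. It is proved in Appendix A.

**Proposition 2.** *Let $\mathcal X$ and $\mathcal Y$ be finite, with every point of positive mass, and let $\pi\in\Pi_N$. There is a function $b(x,y;z)$ such that, for all $h=(u,v)$ and $z\in\mathcal Y$,*
$$Ku(z)-Pu=\int b(\cdot\,;z)\,\nabla h\,d\pi,\tag{4}$$
*and, for every $(x,y)$ in the support of $\pi$,*
$$\int b(x,y;z)^2\,dQ(z)\le CN\log N,\qquad\max_z|b(x,y;z)|\le CN\log N.$$
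*The symmetric statement holds for $K^*v-Qv$.*

For an $n\times n$ matrix $q$, define the marginal errors
$$e_i=1-\frac1n\sum_jq_{ij},\qquad e'_j=1-\frac1n\sum_iq_{ij}.$$
The central result says that the sampled density can be balanced by a small relative change in each entry. It does not involve the cost.

**Proposition 3.** *Let $\pi\in\Pi_N$ have density $p$, and let $0<\eta\le1/2$. Let $D_\eta$ be the minimum of $\frac1n\sum_i|e_i|+\frac1n\sum_j|e'_j|$ over matrices $q$ satisfying $|q-p|\le\eta p$ entrywise. Then*
$$ED_\eta\le C\exp\Big(-\frac{\eta^2n}{CN\log N}\Big).$$

*Proof.* We may assume that the spaces are finite and all points have positive mass. Indeed, averaging $p$ over products of finite partitions preserves (A1) and (A2). Along a generating sequence of partitions the averages converge to $p$ in $L^1(P\otimes Q)$, and $D_\eta$ changes by at most $3\langle|p-p'|\rangle$ when $p$ is replaced by $p'$.

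It suffices to bound $ED_{C\eta}$ for $\eta$ below a small universal constant. Since $ED_\eta\le4$, we may also assume that $\eta^2n\ge N\log N$.

Write $\tau=\exp(-\eta^2n/(CN\log N))$. For families of random variables, $U\preceq V$ means that $E\max(U-V)_+\le C\tau$, the maximum being over the index of the family. By Lemma B.3,
$$|\bar W|\preceq\eta\tag{5}$$
whenever $\bar W$ is an average of $n$ i.i.d. centered variables whose variance and absolute value are at most $CN\log N$. Let $\rho_1,\dots,\rho_n$ be random signs, independent of each other and of the samples, with average $\bar\rho$.

*Step 1: sampling one side.* In this step $A$ ranges over sets with $P(A)\le1/2$. Put
$$k_A=K1_A,\qquad\psi(t)=\min\{t,1-t\},\qquad\theta(A)=Q\psi(k_A)=\min_B\operatorname{cut}_\pi(A,B).$$
By (A2),
$$P(A)\le8\sqrt N\,\theta(A).\tag{6}$$
The pair $h=(1_A,k_A)$ satisfies $|\nabla h|\le1$ and $\int|\nabla h|\,d\pi=2Q[k_A(1-k_A)]\le2\theta(A)$. By (4),
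$$\frac1n\sum_j\rho_jk_A(Y_j)=\bar\rho\,P(A)+\int\beta\,\nabla h\,d\pi,\qquad\beta=\frac1n\sum_j\rho_j\,b(\cdot\,;Y_j).$$
The integral is at most $2\eta\theta(A)+\int(|\beta|-\eta)_+\,d\pi$ in absolute value. Apply (5) to each value of $\beta$ and to $\sqrt N\bar\rho$, and use (6). This gives the first of the bounds
$$\Big|\frac1n\sum_j\rho_jk_A(Y_j)\Big|\preceq C\eta\,\theta(A),\qquad\Big|\frac1n\sum_i\rho_iK^*k_A(X_i)\Big|\preceq C\eta\,\theta(A).\tag{7}$$
The second follows in the same way from the symmetric form of (4), since $Qk_A=P(A)$.

We now apply the contraction principle (Lemma B.4) to the first bound. With the contraction $\psi$, it gives $|Q_n\psi(k_A)-\theta(A)|\preceq C\eta\theta(A)$. Since $\eta$ is small,
$$\theta(A)\preceq2Q_n\psi(k_A).\tag{8}$$
With the contraction $t\mapsto\zeta(y)t$, for any fixed $\zeta:\mathcal Y\to[-1,1]$, it gives
$$|(Q_n-Q)(\zeta k_A)|\preceq C\eta\,\theta(A).\tag{9}$$

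*Step 2: sampling both sides.* For $J\subset\{1,\dots,n\}$, define
$$s_J(x)=\frac1n\sum_{j\in J}p(x,Y_j),\qquad A_J=\{s_J>s_{J^c}\},$$
$$\theta'(J)=P\min\{s_J,s_{J^c}\},\qquad\theta_n(J)=P_n\min\{s_J,s_{J^c}\}.$$
Let $\mathcal J=\{J:P(A_J)\le1/2\}$. This family depends only on the $Y$ sample and contains $\emptyset$. It contains $J$ or $J^c$ for every $J$, because $A_J$ and $A_{J^c}$ are disjoint. Until the end of Step 3, $J$ ranges over $\mathcal J$ and $A=A_J$.

Integrating $1_As_{J^c}+1_{A^c}s_J$ against $P$ gives
$$\theta'(J)=\frac1n\sum_j|1_J(j)-k_A(Y_j)|\ge Q_n\psi(k_A).\tag{10}$$
By (8), it follows that $\theta(A)\preceq2\theta'(J)$.

Let $\xi(y)=\frac1n\sum_i\rho_ip(X_i,y)$, and let $\zeta$ be $\xi$ clipped to $[-\eta,\eta]$. Then $\frac1n\sum_i\rho_is_J(X_i)=\frac1n\sum_{j\in J}\xi(Y_j)$. By (10), the absolute value of this quantity is at most
$$Q_n|\xi-\zeta|+Q|\xi-\zeta|+\eta\,\theta'(J)+|(Q_n-Q)(\zeta k_A)|+|Q(\xi k_A)|.$$
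The first two terms have mean at most $C\tau$, by (5) and the independence of $\xi$ from the $Y$ sample. The fourth is bounded by (9), applied conditionally on the $X$ sample and the signs. The fifth is the second quantity in (7). Hence
$$\Big|\frac1n\sum_i\rho_is_J(X_i)\Big|\preceq C\eta\,\theta'(J).$$

Define the relative errors of the row and column sums by
$$r(x)=\frac1n\sum_jp(x,Y_j)-1,\qquad r'(y)=\frac1n\sum_ip(X_i,y)-1.$$
Apply Lemma B.4 conditionally on the $Y$ sample, first with the identity and then with the contraction $t\mapsto\min\{t,1+r(x)-t\}$. We obtain
$$\Big|\frac1n\sum_{j\in J}r'(Y_j)\Big|=|(P_n-P)s_J|\preceq C\eta\,\theta'(J),\qquad\theta'(J)\preceq2\theta_n(J).\tag{11}$$

*Step 3: the total mass.* Let $\bar r=\langle p\rangle-1=Q_nr'=(P_n-P)r$, and let $\tilde r$ be $r$ clipped to $[-1,1]$. By (5), $E|r(x)-\tilde r(x)|\le C\tau$ for every $x$. Conditionally on the $Y$ sample, (5) also applies to $\sqrt N(P_n-P)\tilde r$. Therefore
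$$|\bar r|\preceq\eta/\sqrt N.\tag{12}$$

By (10), $|J|/n\le Q_nk_A+\theta'(J)$. Using (9) with $\zeta=1$, and then (6), we get $|J|/(n\sqrt N)\preceq C\theta'(J)$. Together with (11) and (12), this yields
$$\Big|\frac1n\sum_{j\in J}\big(r'(Y_j)-\bar r\big)\Big|\preceq C\eta\,\theta_n(J).\tag{13}$$
Both sides are unchanged when $J$ is replaced by $J^c$, so (13) holds with $J$ ranging over all subsets. The symmetric bound holds for the rows.

*Step 4: duality.* For $I,J\subset\{1,\dots,n\}$, set $\operatorname{cut}_n(I,J)=\langle p\,|1_I(i)-1_J(j)|\rangle$, which is at least $\theta_n(J)$. Also set
$$\operatorname{dem}(I,J)=\frac{|I|-|J|}n-\big\langle p\,(1_I(i)-1_J(j))\big\rangle=\frac1n\sum_{j\in J}r'(Y_j)-\frac1n\sum_{i\in I}r(X_i).$$
By (12), (13) and its counterpart for rows,
$$|\operatorname{dem}|\preceq C\eta\operatorname{cut}_n+\eta\,\big||I|-|J|\big|/n\le C\eta\operatorname{cut}_n+\eta\,(|\operatorname{dem}|+\operatorname{cut}_n).$$
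Thus $|\operatorname{dem}|\preceq\eta'\operatorname{cut}_n$ with $\eta'=C\eta$.

Finally, the minimax theorem gives
$$D_{\eta'}=\max_{u,v\in[-1,1]^n}\Big\{\frac1n\sum_iu_i-\frac1n\sum_jv_j-\langle p\,(u_i-v_j)\rangle-\eta'\langle p\,|u_i-v_j|\rangle\Big\}.$$
The expression in braces is the integral over $t\in[-1,1]$ of $\operatorname{dem}-\eta'\operatorname{cut}_n$, evaluated at $I=\{u>t\}$ and $J=\{v>t\}$. Hence $ED_{\eta'}\le C\tau$. ∎

It remains to convert a nearly balanced matrix into a bound on the cost.

**Proposition 4.** *For every nonnegative matrix $q$,*
$$S_n-P_nf-Q_ng+\epsilon(\langle p^*\rangle-1)\le\langle\Phi(q)\rangle+\frac1n\sum_i(\hat f-f)(X_i)\,e_i+\frac1n\sum_j(\hat g-g)(Y_j)\,e'_j,$$
*where the term containing $\epsilon$ is omitted if $\epsilon=0$. The left side has mean $\mathrm{Bias}(n)$.*

*Proof.* We have
$$\langle q\,(\hat f\oplus\hat g-c)\rangle\le\epsilon\langle q\log q-q+1\rangle.$$
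For $\epsilon=0$ this is dual feasibility. For $\epsilon>0$ it follows from the inequality $qs\le q\log q-q+e^s$, because the empirical optimal density has average one. Moreover,
$$S_n=P_n\hat f+Q_n\hat g=\langle q\,(\hat f\oplus\hat g)\rangle+\frac1n\sum_i\hat f(X_i)e_i+\frac1n\sum_j\hat g(Y_j)e'_j.$$
Subtract the same identity for $P_nf+Q_ng$ and use the definition of $\Phi$. ∎

**Proof of Theorem 2.** Let $\hat\pi$ be a measurable choice of optimal empirical plan. Relative entropy is jointly convex and $E(P_n\otimes Q_n)=P\otimes Q$, so $ES_n\ge F(E\hat\pi)$. Proposition 1 gives the lower bound.

For the upper bound we may assume that $n\ge N$, because $\mathrm{Bias}(n)\le\Delta$ always. Fix $\pi\in\Pi_N$ with density $p$, and put $G=F(\pi)-S$. Let $q=(1+\alpha)p$, with $|\alpha|\le\eta$, attain $D_\eta$.

If $\epsilon=0$, then $\Phi(q)\le(1+\eta)\Phi(p)$. If $\epsilon>0$, then
$$\Phi(q)=(1+\alpha)\Phi(p)+\epsilon\{(1+\alpha)p\log(1+\alpha)-\alpha p^*\}\le(1+\eta)\Phi(p)+\epsilon\eta^2p+\epsilon\eta|p-p^*|.$$
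By (1) and Pinsker's inequality, in both cases
$$E\langle\Phi(q)\rangle\le(1+\eta)G+\epsilon\eta^2+\eta\sqrt{2\epsilon G}\le2G+2\epsilon\eta^2.$$

With $r$ as in the preceding proof, $|e_i|\le3+2|r(X_i)|$. Since $p\le N\le n$, we have $Er(X_i)^4\le C$. Hölder's inequality and Lemma B.1 give
$$E\,\frac1n\sum_i|(\hat f-f)(X_i)\,e_i|\le\big(EP_n(\hat f-f)^2\big)^{1/2}(ED_\eta)^{1/3}\Big(E\,\frac1n\sum_ie_i^4\Big)^{1/6}\le C(\Delta+\epsilon)(ED_\eta)^{1/3}.$$
The same bound holds for the columns. Combine Propositions 3 and 4, and take the infimum over $\pi$. ∎

## 3 A criterion for the central limit theorem

The central limit theorems of del Barrio and Loubes (2019) and Mena and Weed (2019) are centered at $ES_n$. Confidence intervals require centering at $S$. For fixed $\epsilon>0$ and subgaussian measures, this was achieved by del Barrio et al. (2023). For $\epsilon=0$, it is known only in special settings (see del Barrio et al., 2025). Theorem 2 gives a criterion that applies to every problem.

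**Theorem 3.** *Let $\epsilon=0$. If $\Gamma(n)=o(n^{-1/2}/\log n)$, then*
$$\sqrt n\,(S_n-S)\xrightarrow{\ \mathcal D\ }\mathcal N\big(0,\operatorname{Var}_Pf+\operatorname{Var}_Qg\big).$$
*Conversely, if $\sqrt n(S_n-S)$ converges in distribution to any law with mean zero, then $\Gamma(n)=o(n^{-1/2})$.*

*Proof.* By weak duality, $S_n-P_nf-Q_ng$ is nonnegative, and its mean is $\mathrm{Bias}(n)$. Under the first hypothesis, (2) with $a=1$ gives $\mathrm{Bias}(n)=o(n^{-1/2})$. The potentials are square integrable by Lemma B.1, so the classical central limit theorem gives the claim.

Conversely, the variables $\sqrt n(S_n-S)$ have bounded variances by Lemma B.2. If they are tight, they are bounded in $L^2$, and hence uniformly integrable. Their means then converge to the mean of the limit. So $\Gamma(n)\le\mathrm{Bias}(n)=o(n^{-1/2})$. ∎

## 4 Application to high-dimensional problems

In high dimension, sample sizes are measured on an exponential scale, and on that scale only (A1) matters for entropic OT. The following is an analogue of the theorem of Chatterjee and Diaconis (2018) on importance sampling. Its upper bound is a truncated form of the density argument of Rigollet and Stromme (2025) and Stromme (2023).

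**Proposition 5.** *If $\epsilon>0$ and $0\le c\le\Delta$, then*
$$\frac\epsilon7\,\pi^*(p^*\ge2n)\le\mathrm{Bias}(n)\le12\Delta\Big(\int\min\{1,p^*/n\}\,d\pi^*\Big)^{1/2}.$$

*Proof.* If $p\le n$, then $\Phi(p)\ge\epsilon p^*(1-\log2)/2\ge\epsilon p^*/7$ on $\{p^*\ge2n\}$. By (1) and Theorem 2, this gives the lower bound.

For the upper bound, take $q=p^*$ in Proposition 4. Then $\Phi(q)=0$, and $|\hat f-f|,|\hat g-g|\le2\Delta$ by Lemma B.1. Splitting $p^*$ at level $n$ gives
$$E|e_i|\le\Big(\int_{\{p^*\le n\}}\frac{p^*}n\,d\pi^*\Big)^{1/2}+2\pi^*(p^*>n)\le3\Big(\int\min\{1,p^*/n\}\,d\pi^*\Big)^{1/2}.$$
The same bound holds for $e'_j$. ∎

When $\log p^*$ concentrates under $\pi^*$, the required sample size is thus roughly the exponential of the mutual information of the optimal plan. We now find how large this can be for the quadratic cost. Define
$$R(\kappa)=\min_{0\le t<1}\Big\{\kappa(1-t)-\tfrac12\log(1-t^2)\Big\}.$$
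As $\kappa\to\infty$, we have $R(\kappa)=\frac12\log(e\kappa)+o(1)$.

**Theorem 4.** *Let $c=\frac12\|x-y\|^2$ and $\sigma,\epsilon>0$, and put $R=R(\sigma^2/\epsilon)$. Consider measures on the ball of radius $\sigma\sqrt d$ in $\mathbb R^d$.*

*(a) For all $d$, $n$, $P$ and $Q$,*
$$\big(E|S_n-S|^2\big)^{1/2}\le28\,\sigma^2d\,\big(e^{dR}/n\big)^{1/4}.$$

*(b) Let $R'<R$. If $d$ is large enough and $n\le e^{dR'}$, then every estimator $\hat S$ satisfies*
$$\sup_{P,Q}\big(E|\hat S-S|^2\big)^{1/2}\ge\epsilon/C.$$

*Proof.* Write $\kappa=\sigma^2/\epsilon$ and $\mathsf k(m,m')=e^{-\|m-m'\|^2/(2\epsilon)}$.

(a) We use Minty's change of variables, which was applied to entropic OT by Carlier et al. (2023). Let $(X,Y)$ and $(X',Y')$ be independent draws from $\pi^*$, with midpoints $m$ and $m'$. Since $(X-X')\cdot(Y-Y')\le\|m-m'\|^2$,
$$p^*(X,Y')\,p^*(X',Y)=p^*(X,Y)\,p^*(X',Y')\,e^{-(X-X')\cdot(Y-Y')/\epsilon}\ge p^*(X,Y)\,p^*(X',Y')\,\mathsf k(m,m')^2.$$
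Both $p^*(X,Y')$ and $p^*(X',Y)$ have mean one, so the square root of their product has mean at most one. Let $\nu$ be the image of the measure $\sqrt{p^*}\,\pi^*$ under the midpoint map. It is supported in the ball, and we have shown that $\iint\mathsf k\,d\nu\,d\nu\le1$.

For $\gamma=\mathcal N(0,s\epsilon I_d)$ and $m$ in the ball,
$$\int\mathsf k(m,\cdot)\,d\gamma\ge(1+s)^{-d/2}e^{-\kappa d/(2+2s)},\qquad\iint\mathsf k\,d\gamma\,d\gamma=(1+2s)^{-d/2}.$$
The kernel is positive definite, so the Cauchy–Schwarz inequality gives
$$\nu(\mathbb R^d)^2\le(1+s)^d(1+2s)^{-d/2}e^{\kappa d/(1+s)}.$$
Set $t=s/(1+s)$ and optimize. This yields $\int\sqrt{p^*}\,d\pi^*\le e^{dR/2}$. Now use $\min\{1,u\}\le\sqrt u$ in Proposition 5, with $\Delta=2\sigma^2d$, and add the variance bound of Lemma B.2.

(b) We reduce to entropy estimation on a code, as Goldfeld et al. (2020) do for Gaussian convolutions. For independent uniform points $Z,Z'$ on the boundary of the ball, $\mathsf k(Z,Z')=e^{-\kappa d(1-T)}$, where $T$ has density at most $C\sqrt d\,(1-t^2)^{(d-3)/2}$ for $d\ge3$. Hence $E\,\mathsf k(Z,Z')\le e^{-dR+o(d)}$.

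Fix $R''\in(R',R)$ and let $M=\lfloor e^{dR''}\rfloor$. Draw $2M$ such points. By Markov's inequality, some realization contains $M$ points $z_1,\dots,z_M$ with
$$\max_i\sum_{j\ne i}\mathsf k(z_i,z_j)\le\vartheta:=4M\,E\,\mathsf k(Z,Z')\to0.$$

Let $P=Q$ have weights $P_i$ on these points and Shannon entropy $H(P)$. The diagonal coupling gives $S\le\epsilon H(P)$. Weak duality, with both potentials equal to $-\frac\epsilon2\log P_i$, gives
$$S\ge\epsilon H(P)+\epsilon-\epsilon\sum_{i,j}\sqrt{P_iP_j}\,\mathsf k(z_i,z_j)\ge\epsilon H(P)-\epsilon\vartheta.$$
By Wu and Yang (2016, Theorem 1), the minimax mean squared error for estimating the entropy on $M$ points is at least a universal constant when the sample size is at most $M/\log M$. Since $2n\le M/\log M$ for large $d$, the claim follows. ∎

## 5 Sharpness of the logarithmic factors

The planar matching theorems of Ajtai et al. (1984) and Leighton and Shor (1989) suggest that some logarithmic loss in Theorem 2 is unavoidable. We show that the full loss occurs. The example is a variant of the diamond graphs used in metric embedding theory (Newman and Rabinovich, 2003).

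**Theorem 5.** *Let $\epsilon=0$. For infinitely many $N$ there is a problem with a $\{0,1\}$-valued cost such that $\Gamma(N)=0$, while $\mathrm{Bias}(n)\ge(2N)^{-1/2}$ for some $n\ge N\log^2N/C$.*

Thus Corollary 1 is sharp up to a constant when $\delta$ is a small multiple of $N^{-1/2}$.

*Proof.* *Construction.* Let $G_0$ be an edge joining two terminals. To form $G_j$, add a middle vertex and join it to each of the two terminals by four parallel copies of $G_{j-1}$. Fix $k\ge16$ and write $G_k=(V,\mathsf E)$. The copies of $G_j$ arising in its construction are called blocks of level $j$.

Give the middle vertex of a block of level $j$ the weight $m=16^j$. Its degree is $2\cdot4^j$. Give each of the two terminals of $G_k$ the weight $16^k$. The interior vertices of a block of level $j$ have total weight at most $2\cdot16^j$, so the total weight $M$ lies between $16^k$ and $4\cdot16^k$.

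Let $\mathcal Y=V$ and $\mathcal X=V\sqcup\mathsf E$. For vertices $v$ and edges $e$, set
$$Q(v)=\frac{m(v)}M,\qquad P(v)=\frac{m(v)-\deg(v)/2}M,\qquad P(e)=\frac1M.$$
Let $\pi$ send each vertex to itself and split each edge equally between its endpoints. Let $c$ be $0$ on the support of $\pi$ and $1$ elsewhere. Then $S=F(\pi)=0$.

*The coupling $\pi$ belongs to $\Pi_{2M}$.* Its density is at most $1/\min_vQ(v)\le M$. For $B\subset V$, let $|\partial B|$ be the number of edges with exactly one endpoint in $B$. For every $A$, we have $\operatorname{cut}_\pi(A,B)\ge|\partial B|/(2M)$.

By induction, a set separating the terminals of a block of level $j$ cuts at least $4^j$ of its edges. So if $B$ separates the terminals of $G_k$, then $|\partial B|\ge\sqrt M/2$.

Otherwise we may assume, after taking complements, that $B$ contains neither terminal. Consider the maximal blocks whose middle vertex lies in $B$. They are edge-disjoint, their interiors cover $B$, and their terminals lie outside $B$. One of level $j$ has at least $2\cdot4^j$ cut edges. Hence $|\partial B|\ge\sqrt{m(B)}$.

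In both cases $\theta:=\operatorname{cut}_\pi(A,B)\ge\frac14\sqrt{\psi(Q(B))/M}$, where $\psi(t)=\min\{t,1-t\}$. Since $|P(A)-Q(B)|\le\theta$, we also get $\psi(P(A))\le16M\theta^2+\theta$. These two bounds imply (A2) with $N=2M$. So $\Gamma(N)=0$.

*The bias is large.* Let $A(B)$ consist of $B$ and the edges with both endpoints in $B$. Points of $A(B)$ can be sent at zero cost only to $B$, so $S_n\ge P_n(A(B))-Q_n(B)$. Also, $P(A(B))=Q(B)-|\partial B|/(2M)$. Choosing $B$ as a function of the $Y$ sample gives
$$\mathrm{Bias}(n)\ge E\max_{|\partial B|=4^k}\{Q(B)-Q_n(B)\}-\frac1{2\sqrt M}.$$
Replace the number of $Y$ points by a Poisson variable of mean $n$, keeping the mass $1/n$ per point. This changes the expectation by at most $n^{-1/2}$, and it makes the centered variables $\xi_v=Q(v)-Q_n(v)$ independent.Build $B$ from the top level down, starting with exactly one terminal of $G_k$. If the terminals of a block are on the same side, put its middle vertex on that side. If they are separated, put the middle vertex $v$ in $B$ exactly when $\xi_v>0$. Then exactly $4^{k-j}$ blocks of level $j$ have separated terminals, and $|\partial B|=4^k$.

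The sides of the terminals of a block are independent of $\xi_v$ at its middle vertex. For $n\ge M$, (3) gives $E(\xi_v)_+\ge\frac14\sqrt{Q(v)/n}$. Therefore
$$E\sum_{v\in B}\xi_v\ge\sum_{j=1}^k4^{k-j}\,\frac{4^j}{4\sqrt{Mn}}\ge\frac k{8\sqrt n}.$$
It follows that $\mathrm{Bias}(n)\ge k/(16\sqrt n)-1/(2\sqrt M)$. At $n=\lfloor Mk^2/256\rfloor$, this is at least $1/(2\sqrt M)=(2N)^{-1/2}$. Finally, $k$ is comparable to $\log N$. ∎

## Appendix A Omitted results and proofs

Linear routing rules obtained by optimizing over edge weights are familiar from oblivious routing (Gupta et al., 2006; Räcke, 2008). The main estimate below adapts the heat kernel argument of Nash (1958) to adversarial weights. The weights may be very irregular, but their effect disappears on averaging over the starting point.

**Proof of Proposition 2.** View the support of $\pi$ as the edge set of a graph on $\mathcal V=\mathcal X\sqcup\mathcal Y$. Equip $\mathcal V$ with the measure $\mu=P+Q$, of total mass two. Norms and inner products $(\cdot,\cdot)$ of functions on $\mathcal V$ refer to $\mu$, and norms of gradients refer to $\pi$. For $U\subset\mathcal V$ with $\mu(U)\le1$,
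$$\|\nabla1_U\|_1\ge C^{-1}\min\big\{\mu(U),\sqrt{\mu(U)/N}\big\}.\tag{14}$$
To see this, write $U=A\sqcup B$ with, say, $P(A)\ge Q(B)$. If $P(A)\le3/4$, use (A2). Otherwise the cut is at least $P(A)-Q(B)\ge1/2$. In particular, the graph is connected.

Let $p_z$ equal $p(\cdot,z)$ on $\mathcal X$ and zero on $\mathcal Y$. Put $\phi_z=p_z-1_{\mathcal X}$. This function has mean zero, and the left side of (4) is $(\phi_z,h)$.

*Step 1: reduction to weighted energies.* We first seek a solution of (4) that satisfies only the $L^2(Q)$ bound. By the minimax theorem, it suffices to show that, for each $w>0$ with $\int w\,d\pi=1$, some solution satisfies
$$\iint w\,b^2\,d\pi\,dQ\le CN\log N.$$
Strictly positive weights suffice, since any weight $w$ is at most twice $(1+w)/2$.

Let $\mathcal E(h)=\int|\nabla h|^2w^{-1}d\pi$, and define $L$ by $(Lh,h)=\mathcal E(h)$. For $\phi$ of mean zero, put
$$\|\phi\|_*^2=(\phi,L^{-1}\phi)=\sup_{\mathcal E(h)\le1}(\phi,h)^2.$$
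The choice $b(\cdot\,;z)=w^{-1}\nabla L^{-1}\phi_z$ solves (4), and $\int w\,b(\cdot\,;z)^2d\pi=\|\phi_z\|_*^2$. We must therefore prove that
$$\int\|\phi_z\|_*^2\,dQ(z)\le CN\log N.\tag{15}$$

*Step 2: heat kernel decay.* Let $T_t=e^{-tL}$, a symmetric Markov semigroup, and set
$$Z(t)=\int\|T_t\phi_z\|_2^2\,dQ(z).$$
Then $Z(0)\le N$. Fix $t$ and $z$. Write $\phi=T_t\phi_z$, and let $m$ be a $\mu$-median of $\phi$. The function $\phi$ takes values in $[-1,N-1]$ and satisfies $\|\phi\|_1\le2$. Hence $|m|\le2$ and $\|\phi-m\|_1\le2$.

Let $h$ be either $(\phi-m)_+$ or $(\phi-m)_-$. Then $h\le N$ and $\mu(h>s)\le\min\{1,2/s\}$ for $s>0$. For $0<s\le N$, (14) gives
$$\|\nabla1_{\{h>s\}}\|_1\ge C^{-1}\mu(h>s)\sqrt{s/N}.$$
By the coarea formula and the Cauchy–Schwarz inequality,
$$\|h\|_2^2=\int_0^N2s\,\mu(h>s)\,ds\le C\sqrt N\,\|\nabla(h^{3/2})\|_1\le C\sqrt{N\,\mathcal E(\phi)\,W(h)},$$
where $W(h)=\int(h(x)+h(y))\,w\,d\pi$.

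Now $h\le T_tp_z+3$, and
$$\int T_tp_z\,dQ(z)=T_t1_{\mathcal X}\le1.$$
So the average of $W(h)$ over $z\sim Q$ is at most $8$, whatever the weight $w$. Since $\phi$ has mean zero, $\|\phi\|_2\le\|\phi-m\|_2$. Add the bounds for the two choices of $h$, average over $z$, and apply the Cauchy–Schwarz inequality once more. Since $-Z'(t)=2\int\mathcal E(T_t\phi_z)\,dQ(z)$, we obtain $Z^2\le-CNZ'$. Consequently,
$$Z(t)\le CN/(1+t).\tag{16}$$

*Step 3: large times.* With $t_0=N^2$, the spectral theorem gives
$$\int\|\phi_z\|_*^2\,dQ(z)=2\int_0^{t_0}Z(t)\,dt+\int\|T_{t_0}\phi_z\|_*^2\,dQ(z).$$
By (16), the first term is at most $CN\log N$.

For the second, let $\mathsf W(u,v)=(K^*v,Ku)$ be the random walk operator. By (A1), $\|\mathsf W\phi\|_\infty\le\sqrt N\|\phi\|_2$. If $h$ has median zero, then (14) and the coarea formula give
$$\|h\|_1\le C\sqrt N\,\|\nabla h\|_1\le C\sqrt{N\mathcal E(h)}.$$
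We also have the identity
$$(\phi,h)=\int\nabla\phi\,\nabla h\,d\pi+(\mathsf W\phi,h).$$
Therefore, for $\phi$ of mean zero,
$$\|\phi\|_*^2\le2\int w\,|\nabla\phi|^2\,d\pi+CN^2\|\phi\|_2^2.$$

At every vertex, $\int\phi_z^2\,dQ(z)\le N$. By Jensen's inequality, the same holds for $T_{t_0}\phi_z$. Hence the second term is at most $8N+CN^2Z(t_0)\le CN$. This proves (15).

*Step 4: boundedness.* By symmetry, there is a function $a$ with
$$K^*v(x')-Qv=\int a(\cdot\,;x')\,\nabla h\,d\pi,\qquad\int a(x,y;x')^2\,dP(x')\le CN\log N.$$
Write
$$Ku-Pu=K(u-K^*v)+(Qv-Pu)+K(K^*v-Qv).$$
At $z$, the first term equals $\int p(x,z)\nabla h(x,y)\,d\pi$, and the second equals $-\int\nabla h\,d\pi$. So (4) is also solved by
$$b(x,y;z)=p(x,z)-1+\int p(x',z)\,a(x,y;x')\,dP(x').$$
The operator $K$ has norm at most $1$ from $L^2(P)$ to $L^2(Q)$, and at most $\sqrt N$ from $L^2(P)$ to $L^\infty(Q)$. Both claimed bounds follow. ∎

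## Appendix B Technical lemmas

**Lemma B.1.** *We have $Pf^2+Qg^2\le C(\Delta+\epsilon)^2$ and $E(P_n\hat f^2+Q_n\hat g^2)\le C(\Delta+\epsilon)^2$. If $\epsilon>0$ and $0\le c\le\Delta$, then all four potentials are bounded by $\Delta$ in absolute value.*

*Proof.* Recall that $Pf=Qg\ge0$. We claim that $f\le c_1+Qc_2$ and $g\le c_2+Pc_1$. For $\epsilon=0$, integrate $f\oplus g\le c$ in one variable. For $\epsilon>0$, apply Jensen's inequality to the marginal equations for $p^*$.

Under $\pi^*$, we have $f(X)=c(X,Y)-g(Y)+\epsilon\log p^*(X,Y)$, with the last term absent if $\epsilon=0$. Since $t\log^2t\le1$ on $[0,1]$, we have $\int(\log p^*)_-^2\,d\pi^*\le1$. This bounds the negative part of $f$ in $L^2(P)$, and the argument for $g$ is the same. For the empirical bound, apply this to $P_n,Q_n$ and take expectations.

In the bounded case, take $c_1=\Delta$ and $c_2=0$ to get $f,g\le\Delta$. Then $1=\int p^*\,dQ\le e^{(f+\Delta)/\epsilon}$, so $f\ge-\Delta$. The other potentials are treated in the same way. ∎

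**Lemma B.2.** $\operatorname{Var}S_n\le2\Delta^2/n$.

*Proof.* We use the Efron–Stein argument, as in del Barrio and Loubes (2019) and Mena and Weed (2019). Let $q$ be the optimal empirical density, viewed as a matrix. Replace $X_i$ by an independent copy $X_i'$, and call the new optimal value $S_n^{(i)}$. The matrix $q$ remains feasible, with the same entropy. Hence
$$S_n^{(i)}-S_n\le\frac1n\Big(c_1(X_i')+\frac1n\sum_jq_{ij}c_2(Y_j)\Big).$$
By Jensen's and Minkowski's inequalities, $\sum_iE(S_n^{(i)}-S_n)_+^2\le\Delta^2/n$. The same holds for the $Y$ sample. Apply the Efron–Stein inequality (Boucheron et al., 2013, Theorem 3.1). ∎

**Lemma B.3.** *Let $\bar W$ be an average of $n$ i.i.d. centered variables whose variance and absolute value are at most $V$. For $0<\eta\le1$,*
$$E(|\bar W|-\eta)_+\le\frac{16V}{3n\eta}\exp\Big(-\frac{3n\eta^2}{8V}\Big).$$

*Proof.* For $t\ge\eta$, Bernstein's inequality bounds the probability that $|\bar W|>t$ by $2e^{-3n\eta t/(8V)}$. Integrate over $t\ge\eta$. ∎

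The last lemma is the contraction principle of Ledoux and Talagrand (1991), with offsets as in Meir and Zhang (2003).

**Lemma B.4.** *Let $Z_1,\dots,Z_n$ be i.i.d. with law $\nu$ on a finite set, and let $\nu_n$ be their empirical measure. Let $(t_\iota,o_\iota)$ be a finite family of pairs, each consisting of a function and a real number, that contains $(0,0)$. Suppose that $\varphi(z,\cdot)$ is $1$-Lipschitz and $\varphi(z,0)=0$ for every $z$. Then*
$$E\max_\iota\big\{|(\nu_n-\nu)\varphi(\cdot,t_\iota)|-2o_\iota\big\}\le4\,E\max_\iota\Big\{\frac1n\sum_i\rho_it_\iota(Z_i)-o_\iota\Big\}.$$

*Proof.* The two one-sided maxima are nonnegative, so the left side is at most the sum of their means. By symmetrization, each mean is at most
$$2E\max_\iota\Big\{\frac1n\sum_i\rho_i\varphi(Z_i,t_\iota(Z_i))-o_\iota\Big\}.$$
We remove $\varphi$ one coordinate at a time. For real numbers $s_\iota,H_\iota$ and a $1$-Lipschitz function $\varphi$,
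$$\max_\iota\{\varphi(s_\iota)+H_\iota\}+\max_\iota\{-\varphi(s_\iota)+H_\iota\}\le\max_{\iota,\iota'}\{|s_\iota-s_{\iota'}|+H_\iota+H_{\iota'}\}.$$
The right side equals $\max_\iota\{s_\iota+H_\iota\}+\max_\iota\{-s_\iota+H_\iota\}$. ∎
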